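# Average stack-cost games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Games on pushdown graphs model recursive programs that interact with a hostile environment. A natural measure of memory usage in such games is the long-run average cost of the stack, where each stack symbol has a price. Minimizing it was known to be decidable for one player, and for two players when the stack is a counter. For two players and a general stack, it was only known that the problem is undecidable if some symbols are free.

We prove that these games are decidable whenever all prices are positive, even with an additional parity objective. Deciding whether a threshold can be met is EXPTIME-complete for unary thresholds and 2EXPTIME-complete for binary ones. Both lower bounds hold for the plain average stack height. A finite optimal value is rational, attained and computable. Optimal play keeps the stack bounded, but may need doubly exponential height. Decidability extends to collapsible pushdown games of every order.

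## 1 Introduction

**Pushdown games.** Controller synthesis for a recursive program can be phrased as a game on the configuration graph of a pushdown system, in which player 1 is the controller and player 2 the environment. For reachability and parity objectives, deciding the winner is EXPTIME-complete [15]. One can also require the stack to remain bounded [4, 11]. Quantitative objectives behave much worse: Chatterjee and Velner showed that mean-payoff pushdown games are undecidable [9].

**Average stack cost.** Michaliszyn and Otop [13] give each stack symbol a non-negative price and consider the long-run average of the total price of the stack. They solve the one-player problem. They also observe that the two-player problem is undecidable, because it can encode mean-payoff. That encoding needs symbols of price zero. It therefore says nothing about the most basic instance, the *average stack height*, or about any model in which every stack frame takes up memory.

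On the positive side, Bouyer, Hofman, Markey, Randour and Zimmermann [1] solve two-player games on the average value of a non-negative counter. To our knowledge, the decidability of two-player games with positive prices was unknown as soon as there are two stack symbols. We settle it and determine the exact complexity.

**Motivating example.** A server can process a job with either of two routines. The first goes through stack heights $1,2,3,2,1$. The second is shallower but slower, with heights $1,2,2,2,2,2,2,2,1$. If one step at height $0$ separates consecutive jobs, the averages are $9/6$ and $16/10$. The routine with the higher peak thus has the lower average, so minimizing the peak does not solve the problem. A parity objective can express that every job must be served.

| Payoff | Two-player games |
|---|---|
| Mean-payoff, pushdown | undecidable [9] |
| Average stack cost, free symbols allowed | undecidable [13] |
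| Average of one counter, binary updates | in 2EXPTIME, EXPSPACE-hard [1] |
| Average stack cost, positive prices, unary threshold | **EXPTIME-complete** |
| Average stack cost, positive prices, binary threshold | **2EXPTIME-complete** |
| Average stack size, collapsible pushdown | **decidable** |

*Table 1. Deciding the winner. The bold entries are proved here and hold with or without a parity objective.*

**Contributions.** Table 1 gives an overview.

A) We first consider any finitely branching arena in which only finitely many vertices lie below each cost. We reduce its mean-payoff parity game to a finite one (Thm. 3). It follows that finite values are rational and attained (Cor. 4), and that the game is decidable whenever suitable reachability games are (Thm. 5). This covers collapsible pushdown games (Cor. 6), for which we claim no complexity bound.

B) For pushdown games, we build the finite game in time exponential in the value of the threshold and in the size of the input (Thm. 8). The optimal value can be computed in doubly exponential time (Thm. 10).

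C) We prove matching lower bounds (Lem. 11 and Thm. 14). The difficulty is that no step is free. The price of checking a simulated computation grows with the history lying below it on the stack. We overcome this by making the simulated machine compute, ahead of time, the amount that compensates for its own height.

D) Doubly exponential stack height is always sufficient and sometimes necessary, although a finite optimal average is at most exponential (Thm. 15).

**Related work.** The closest work is [1]. It builds on the view, taken in [3], of an average level as a mean-payoff over configurations. We take from [1] the idea that cheap configurations must recur, that cycles below the threshold are short, and that the rest of a play is a reachability problem. Its algorithm then bounds the counter and solves the truncated game explicitly. With a stack this would cost one more exponential, and it does not handle parity. We summarize whole excursions instead. Bounding arguments of a related kind appear for request-response games [12].

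Our summaries refine Walukiewicz's claims about how a symbol will be popped [15]. Carayol and Hague [6] attach bounded step counts to such claims in order to optimize pushdown reachability, and Lem. 7 is in the same spirit. Lem. 9 is a variant of known arguments on stack boundedness [4, 11]. Checking a simulation by popping its history while summing weights goes back to [9]. Testing a height modulo small primes is a standard device for one-counter games (see, e.g., [14]).

## 2 Preliminaries

**Graph games.** An *arena* is a directed graph $(V,E)$, possibly infinite, with an initial vertex $v_{\mathrm{init}}$ and a partition of $V$ between players $\mathcal P_1$ and $\mathcal P_2$. Each vertex has a finite, non-zero number of successors, and its owner chooses among them. A *play* is an infinite path. Strategies may depend on the whole history; they are *memoryless* if they depend only on the current vertex.

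Each vertex has a *cost* $c(v)\in\mathbb N$ and a *priority* $\Omega(v)\in\Pi=\{0,\dots,d\}$. The cost function is *proper* if $\{v : c(v)\le k\}$ is finite for every $k$.

For a finite path $\rho=v_0\dots v_k$, we write $|\rho|=k$ and $\Omega(\rho)=\max_{i<k}\Omega(v_i)$. For any weight function $w$ on vertices, we write $w(\rho)=\sum_{i<k}w(v_i)$. The arena $G\times\Pi$ records the largest priority seen so far: its edges lead from $(v,p)$ to $(v',\max(p,\Omega(v)))$ for $(v,v')\in E$.

**Objectives.** A play satisfies *parity* if the largest priority occurring infinitely often is even. For a rational $t\ge0$, the objective $\mathrm{Avg}(t)$ consists of the plays $v_0v_1\dots$ that satisfy parity and
$$\limsup_{n\to\infty}\frac1n\sum_{i<n}c(v_i)\le t .$$
We write $\underline{\mathrm{Avg}}(t)$ for the variant with $\liminf$. Player $\mathcal P_1$ *wins* if she has a strategy whose outcomes from $v_{\mathrm{init}}$ all belong to the objective. The *value* is the infimum of the thresholds $t$ for which she wins $\mathrm{Avg}(t)$, and is $\infty$ if there is none.

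**Pushdown games.** A pushdown game has a finite set $Q$ of states, each with an owner and a priority, a stack alphabet $\Sigma$, a set $\Delta$ of rules, and prices $\mathrm{pr}\colon\Sigma\to\mathbb N_{>0}$ written in binary. We may assume $d\le2|Q|$.

A rule reads the state and the top symbol, or sees that the stack is empty. It changes the state, and it pushes one symbol, pops one symbol, or leaves the stack unchanged (*skips*). Some rule is always applicable.

The vertices are the configurations $(q,u)\in Q\times\Sigma^*$, with the top of the stack on the right. The initial stack is empty. The cost of $(q,u)$ is the total price $\mathrm{pr}(u)$, which is a proper cost function. When all prices are $1$, it is the *stack height*.

**Finite games.** In a finite arena with integer weights on vertices, consider the objective "parity holds and the upper limit of the average weight is at most $0$". We call this a *finite mean-payoff parity game*. Up to sign and priority conventions, the following is known.

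**Theorem 1** ([8, 2])**.** *In a finite mean-payoff parity game, either $\mathcal P_1$ wins or $\mathcal P_2$ has a memoryless winning strategy. With $n$ vertices and absolute weights at most $W\geq 1$, the winner can be computed in time $n^{O(d+1)}W^{O(1)}$.*

We use it through the following standard consequence. Fix a memoryless strategy $\tau$ of $\mathcal P_2$, and keep only the edges that it allows. Call $\tau$ *spoiling* if, in every reachable strongly connected subgraph whose largest priority is even, all simple cycles have positive weight.

**Lemma 2.** *$\mathcal P_2$ wins if and only if he has a spoiling strategy. In particular, the winner depends on the weights only through the set of simple cycles of positive weight. If a play is consistent with a spoiling strategy and satisfies parity, then its first $k$ weights sum to at least $k/n-C$, for some $C$ independent of $k$.*

*Proof.* Suppose that $\tau$ is not spoiling. Then $\mathcal P_1$ can reach an offending subgraph. She alternates a tour of it with $i$ repetitions of a simple cycle of weight at most $0$, for $i=1,2,\dots$. This beats $\tau$.

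Suppose that $\tau$ is spoiling and that a consistent play satisfies parity. The edges used infinitely often form a strongly connected subgraph whose largest priority is even. Decompose the corresponding suffix into simple cycles and a remainder of bounded length. Each cycle has weight at least $1$ and length at most $n$. This gives the stated bound, so $\tau$ is winning. Thm. 1 concludes the proof. ∎

## 3 Average Cost with Proper Cost Functions

In this section $G$ is any arena with a proper cost function.

> **Problem (average cost).** Given $G$ and a rational $t\ge0$, decide whether $\mathcal P_1$ wins $\mathrm{Avg}(t)$.

Write $t=a/b$ with $a\in\mathbb N$ and $b\in\mathbb N_{>0}$, and put $w(v)=b\,c(v)-a$. The average cost is at most $t$ exactly when the average of $w$ is at most $0$. Define
$$L=\{v: w(v)\le0\}\cup\{v_{\mathrm{init}}\},\qquad N=|L|,\qquad R=aN,\qquad K=R+a .$$
The set $L$ is finite. All weights are at least $-a$, and weights outside $L$ are at least $1$. Hence a path $\rho$ that starts in $L$ and has no intermediate vertex in $L$ satisfies
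$$w(\rho)\ge|\rho|-1-a. \tag{1}$$

### 3.1 Reduction to a finite game

**Plans and offers.** We let $\mathcal P_1$ announce how the play will come back to $L$. Weights above $R$ need not be told apart, since a simple cycle cannot compensate for any of them.

A *plan* from $\gamma\in L$ is a strategy of $\mathcal P_1$ together with a stopping rule, such that every consistent play from $\gamma$ is stopped in $L$ after at least one step. The stopped prefixes are the *branches* of the plan. By König's lemma there are finitely many. A plan is *direct* if it stops at the first return to $L$.

An *offer* is a map $f\colon L\times\Pi\to\{-\infty\}\cup\{-a,\dots,R+1\}$. A path $\rho$ ending in $\gamma'\in L$ *respects* $f$ if
$$\min(w(\rho),R+1)\le f(\gamma',\Omega(\rho)).$$
An offer is *sound* at $\gamma$ if it is respected by all branches of some plan from $\gamma$. The *profile* of a direct plan is the least offer that all its branches respect.

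A family $(\mathcal O_\gamma)_{\gamma\in L}$ of sets of offers is *admissible* if each $\mathcal O_\gamma$ contains only offers that are sound at $\gamma$, and contains the profile of every direct plan from $\gamma$.

**The reduction.** An admissible family defines a finite mean-payoff parity game $F$, starting in $v_{\mathrm{init}}$.

- At $\gamma\in L$, $\mathcal P_1$ moves to a pair $(\gamma,f)$ with $f\in\mathcal O_\gamma$, or to an absorbing sink of weight $1$.
- At $(\gamma,f)$, $\mathcal P_2$ picks $(\gamma',p)$ with $f(\gamma',p)\ne-\infty$. He moves to the *outcome vertex* $(\gamma',p,f(\gamma',p))$.
- An outcome vertex $(\gamma',p,x)$ has weight $x$ and priority $p$. Its only successor is $\gamma'$.

All other weights and priorities are $0$.

**Theorem 3.** *For every admissible family, the following are equivalent.*

1. *$\mathcal P_1$ wins $F$.*
2. *$\mathcal P_1$ wins $\mathrm{Avg}(t)$ with a strategy whose outcomes all stay in one finite set of vertices.*
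3. *$\mathcal P_1$ wins $\mathrm{Avg}(t)$.*
4. *$\mathcal P_1$ wins $\underline{\mathrm{Avg}}(t)$.*

*Proof.* The implications (2)⇒(3)⇒(4) are immediate.

*(1)⇒(2).* For each $\gamma$ and each $f\in\mathcal O_\gamma$, fix a plan witnessing soundness. Together these plans have finitely many branches. Let $R'\ge R+1$ bound the weights of all of them. Let $F'$ be $F$ with the weight of each outcome vertex $(\gamma',p,R+1)$ raised to $R'$.

A simple cycle of $F$ contains at most $N$ outcome vertices, because each is followed by a different vertex of $L$. If one of them has weight $R+1$, the cycle has weight at least $R+1-a(N-1)>0$. So $F$ and $F'$ have the same positive simple cycles. By Lem. 2, $\mathcal P_1$ wins $F'$.

She plays in $G$ as follows. At $\gamma$, her winning strategy in $F'$ selects an offer $f$, since it never moves to the sink. She runs the corresponding plan, which stops after a branch $\rho$ ending in some $\gamma'$. She interprets $(\gamma',\Omega(\rho))$ as the answer of $\mathcal P_2$ in $F'$, and repeats.

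The resulting play stays within the finitely many fixed branches. Each branch has the priority of its outcome vertex, and at most the weight of that vertex in $F'$. Parity therefore holds, and the first $k$ branches have total weight at most $o(k)$. They take at least $k$ steps, and the weight varies by a bounded amount inside a branch. Hence the play is in $\mathrm{Avg}(t)$.

*(4)⇒(1).* Suppose that $\mathcal P_2$ wins $F$, and let $\tau$ be spoiling. Given any strategy $\sigma$ of $\mathcal P_1$ in $G$, we build an outcome of $\sigma$ outside $\underline{\mathrm{Avg}}(t)$, together with a play of $F$ consistent with $\tau$.

Suppose that the history built so far ends in $\gamma\in L$. If it has a continuation consistent with $\sigma$ that never returns to $L$, take that continuation. All its later weights are at least $1$, and we are done.

Otherwise $\sigma$ induces a direct plan from $\gamma$, whose profile $f$ lies in $\mathcal O_\gamma$. Let $(\gamma',p)$ be the answer of $\tau$ at $(\gamma,f)$. By minimality of $f$, some branch ends in $\gamma'$, has priority $p$, and has weight at least $f(\gamma',p)$. Append that branch.

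Assume that this goes on forever and that the play satisfies parity. Then so does the play of $F$. Let $w_k$ and $\ell_k$ be the total weight and length of the first $k$ branches, and let $n$ be the number of vertices of $F$. Lem. 2 and (1) give
$$w_k\ge k/n-C\qquad\text{and}\qquad \ell_k\le w_k+(a+1)k .$$
Hence $w_k\ge\delta\ell_k-C'$, where $\delta=1/(1+(a+1)n)$ and $C'$ is a constant. Inside a branch, the first weight is at least $-a$ and the others are at least $1\ge\delta$. So every prefix of length $\ell$ has weight at least $\delta\ell-C'-a-1$. The lower limit of the average weight is thus positive. ∎

### 3.2 Values and decidability

**Game values.** Thm. 3 confines optimal play to a finite arena. The value is then the mean cost of a simple cycle, and such a cycle must be short.

**Corollary 4.** *Suppose that $\mathcal P_1$ wins $\mathrm{Avg}(t_0)$ for an integer $t_0$, and let $N_0=|\{v:c(v)\le t_0\}|$. Then the value is attained, and it is a fraction with denominator at most $(t_0+1)N_0$. If all priorities are even, it is attained by a memoryless strategy that visits finitely many vertices.*

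*Proof.* Suppose that she wins for some $t\le t_0$. Let $X$ be the finite set of vertices visited under a strategy as in Thm. 3(2). It contains all successors of its $\mathcal P_2$-vertices, and she wins the game restricted to $X$.

By Lem. 2, $X$ has a simple cycle of mean cost at most $t$. Let $t'$ be the largest such mean. By Lem. 2 again, she wins $\mathrm{Avg}(t')$ in $X$, and hence in $G$.

On a simple cycle of mean $t'$, the numbers $c(v)-t_0$ have a non-positive sum. At most $N_0$ of them are non-positive, each being at least $-t_0$, and the others are at least $1$. So the cycle has length at most $(t_0+1)N_0$. Thus $t'$ belongs to a finite set of fractions that does not depend on $t$, and the infimum is a minimum.

The last claim follows from memoryless determinacy of finite mean-payoff games [10]. ∎

**Decidability.** Call $G$ *effective* if owners, successors, costs and priorities are computable, and if $\{v:c(v)\le k\}$ can be computed from $k$.

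**Theorem 5.** *Consider a class of effective arenas with proper costs. Suppose that one can decide whether $\mathcal P_1$ can force a visit to a given finite set from a given vertex of $G\times\Pi$. Then the average cost problem is decidable, and finite values are computable.*

*Proof.* It suffices to compute an admissible family. For $\gamma\in L$ and an offer $f$, play from $\gamma$ until the first return to $L$, or for $K+1$ steps, whichever comes first. Declare $\mathcal P_1$ the winner in two cases:

- the play has returned, and the path respects $f$;
- the play has not returned, the path $\rho$ ends in $v$, and from $(v,\Omega(\rho))$ she can force a visit to $\{(\gamma',p):f(\gamma',p)=R+1\}$.

This game of bounded duration can be solved. Put $f$ in $\mathcal O_\gamma$ if she wins it.

Such an offer is sound, as she can stop on reaching the target set. Conversely, by (1), every branch of a direct plan that is longer than $K+1$ has weight at least $R+1$. So a direct plan wins the game of its own profile, and the family is admissible.

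To compute a finite value, try $t_0=0,1,2,\dots$ until $\mathcal P_1$ wins. Then test the finitely many fractions allowed by Cor. 4. ∎

**Higher-order stacks.** Collapsible pushdown systems use nested stacks with links, and model higher-order recursion. Define the cost of a configuration as the length of its stack written as a bracketed word. This cost is proper and the arena is effective. The product with $\Pi$ only enlarges the set of control states.

For an alternating collapsible pushdown system and a regular set of configurations, one can compute an automaton for the configurations from which a visit to that set can be forced [5, Thm. 4.1]. Finite sets are regular, so Thm. 5 applies.

**Corollary 6.** *For collapsible pushdown games of any order, the average cost problem is decidable and finite values are computable.*

## 4 Average Stack Cost

We now specialize to ordinary pushdown games. We write $|G|$ for the size of the description of the game.

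> **Problem (average stack cost).** Given a pushdown game $G$ with positive prices and a threshold $t=a/b$, with $a$ and $b$ in binary, decide whether $\mathcal P_1$ wins $\mathrm{Avg}(t)$.

We speak of a *unary threshold* when $\lceil t\rceil$ is also supplied in unary.

### 4.1 Algorithm and upper bounds

Here $L=\{(q,u):\mathrm{pr}(u)\le t\}$, so $N\le|Q|(|\Sigma|+1)^{t}$. A play can leave $L$ only by pushing a symbol, and it returns exactly when that symbol is popped. An offer therefore needs only polynomially many entries, although $L$ is large.

**Summarizing excursions.** We work in $G\times\Pi$, which is a pushdown game with state set $\hat Q=Q\times\Pi$. An *allowance* is a map $g\colon\hat Q\to\{0,\dots,K\}\cup\{\infty\}$. Put $x\ominus y=\infty$ if $x=\infty$, and $x\ominus y=\max(0,x-y)$ otherwise. We apply this operation pointwise to allowances.

Consider a configuration $(q,u\alpha)$ of weight $z\ge1$, with $q\in\hat Q$. Call $(q,\alpha,z,g)$ *valid* if $\mathcal P_1$ can force this occurrence of $\alpha$ to be popped, so that the path up to the resulting configuration $(q',u)$ has weight at most $g(q')$.

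Validity depends on $u$ only through $z$. Every such path has weight at least $z\geq1$, so $g(q')=0$ forbids $q'$. If $z>K$, only infinite entries can be met. We therefore identify all $z>K$ with $K+1$. The number of tuples is then
$$T=|\hat Q|\,|\Sigma|\,(K+1)(K+2)^{|\hat Q|}.$$

**Lemma 7.** *The valid tuples can be computed in time polynomial in $T$, $|G|$ and $\log b$. Each has a witnessing strategy that never puts more than $T$ symbols above $\alpha$.*

*Proof.* Let $X$ be a set of tuples. Consider a rule that applies to $(q,\alpha)$ and enters $q'$. It *supports* $(q,\alpha,z,g)$ over $X$ in the following cases.

- It pops, and $z\le g(q')$.
- It skips, and $(q',\alpha,z,g\ominus z)\in X$.
- It pushes $\beta$, and there is an allowance $g'$ such that $(q',\beta,z+b\,\mathrm{pr}(\beta),g')\in X$ and
$$\bigl(q'',\alpha,z,(g\ominus z)\ominus g'(q'')\bigr)\in X\quad\text{whenever } g'(q'')>0 .$$

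Start with $X=\emptyset$. Add a tuple when some applicable rule supports it, if $q$ belongs to $\mathcal P_1$, or when all applicable rules do, if $q$ belongs to $\mathcal P_2$. This stabilizes after at most $T$ stages.

By induction, a tuple added at stage $i$ is valid, with at most $i$ symbols above $\alpha$. After a push, $\mathcal P_1$ uses the strategy for $g'$ until $\beta$ is popped, and then the strategy for the state $q''$ reached. The weights add up as required. Truncation at $0$ is harmless, because the remaining path has positive weight.

Conversely, a strategy witnessing validity has a finite tree by König's lemma. We use induction on its depth. Pops and skips are immediate.

For a push of $\beta$, let $\mu(q'')$ be the largest weight of a consistent path that starts just after the push and pops $\beta$ into state $q''$. Set $g'(q'')=0$ if there is no such path, $g'(q'')=\mu(q'')$ if $\mu(q'')\le K$, and $g'(q'')=\infty$ otherwise. The part of the tree up to the pop of $\beta$ witnesses the tuple for $g'$.

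The subtree that follows a path of weight $\mu(q'')$ witnesses the tuple for $q''$. This includes the case $\mu(q'')>K$, in which all its leaves must have states where $g$ is infinite. All these trees have smaller depth, so the rule supports the tuple. ∎

**Building the finite game.** For $\gamma=(q,u)\in L$, the first return to $L$ occurs at a successor of $\gamma$ or in $Q\times\{u\}$. Call these at most $|\Delta|+|Q|$ configurations the *exits* of $\gamma$.

Let $\mathcal O_\gamma$ consist of the offers that are $-\infty$ outside the exits and are respected by all branches of some direct plan from $\gamma$. This family is admissible, and each $\mathcal O_\gamma$ is drawn from at most $(K+3)^{(|\Delta|+|Q|)(d+1)}$ candidates.

A candidate $f$ belongs to $\mathcal O_\gamma$ exactly when some successor $\gamma'$ of $\gamma$ (every successor, if $\gamma$ belongs to $\mathcal P_2$) passes the following check.

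- If $\gamma'\in L$, then $w(\gamma)\le f(\gamma',\Omega(\gamma))$.
- If $\gamma'=(q',u\alpha)\notin L$, then $((q',\Omega(\gamma)),\alpha,w(\gamma'),g)$ is valid, where
$$g(q'',p)=\begin{cases}\infty&\text{if } f((q'',u),p)=R+1,\\ \max\bigl(0,\,f((q'',u),p)-w(\gamma)\bigr)&\text{otherwise.}\end{cases}$$

The finite entries of $g$ are at most $R+a=K$, so Lem. 7 decides this check.

**Complexity.** Both $T$ and the size of $F$ are at most $((a+2)2^t)^{\mathrm{poly}(|G|)}$. The weights of $F$ have absolute value at most $K+1$, and $F$ has $d+1$ priorities. Thm. 1 and Thm. 3 now give the following.

**Theorem 8.** *The average stack cost problem can be solved in time $((a+2)2^t)^{\mathrm{poly}(|G|)}\cdot\mathrm{poly}(\log b)$. It is in 2EXPTIME, and in EXPTIME for unary thresholds.*

### 4.2 Computing the value

To apply Cor. 4 we need an a priori bound on finite values. Let $D=|Q|\,|\Sigma|\,2^{|Q|(d+1)}$.

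**Lemma 9.** *If $\mathcal P_1$ can ensure parity while keeping the stack height below some fixed bound, she can do so with height at most $D+1$.*

*Proof.* Let $Z_k$ be the set of triples $(q,\alpha,A)$, with $A\subseteq Q\times\Pi$, for which $\mathcal P_1$ has a strategy from $(q,u\alpha)$ with the following guarantees.

- Until $\alpha$ is popped, there are at most $k$ symbols above it.
- If $\alpha$ is popped, then the state entered and the largest priority seen before form a pair in $A$.
- If $\alpha$ is never popped, then parity holds.

Clearly $Z_k\subseteq Z_{k+1}$. We claim that $(q,\alpha,A)\in Z_{k+1}$ if and only if she wins the following game, played at the level of $\alpha$.

Skips are unchanged. A pop ends the game and is judged by $A$. When a rule pushes $\beta$ and enters $q'$, she names a set $A'$ with $(q',\beta,A')\in Z_k$, and $\mathcal P_2$ picks $(q'',p)\in A'$. Priority $p$ is then seen, and the game resumes in $q''$. A player who cannot move loses, and infinite plays are judged by parity.

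A winning strategy in this game yields one in $G$, by inserting the strategies that witness membership in $Z_k$. Conversely, given a strategy in $G$, she names the set of its possible returns. She then continues from a consistent history that realizes the pair picked by $\mathcal P_2$. Corresponding infinite plays have the same largest recurring priority, which proves the claim.

So $Z_{k+1}$ is a function of $Z_k$, and $Z_k=Z_D$ for all $k\ge D$. The same game, played at the empty stack, shows that winning with height at most $k+1$ depends only on $Z_k$. ∎

**Theorem 10.** *The value is either infinite or at most $t_0=(D+1)\max_\alpha\mathrm{pr}(\alpha)$. It can be computed in doubly exponential time.*

*Proof.* If the value is finite, Thm. 3 gives a strategy of bounded height that ensures parity. Lem. 9 then gives the bound. As $t_0$ is exponential, Cor. 4 leaves doubly exponentially many candidate fractions, with doubly exponential numerators and denominators. Thm. 8 tests each of them in doubly exponential time. ∎

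## 5 Average Stack Height

For the lower bounds, all prices are $1$ and all priorities are $0$. We write $h$ for the current height. We use two sinks. The *good sink* empties the stack and then skips forever, so its average is $0$. The *bad sink* pushes forever, so its average is infinite.

### 5.1 Unary thresholds

Pushdown reachability games are EXPTIME-hard [15]. Given one, start by pushing a fresh symbol that acts as the bottom of the stack, and send the target states to the good sink. Plays that reach the target have average $0$. All others have average at least $1$. With Thm. 8, we obtain the following.

**Lemma 11.** *For unary thresholds, the average stack cost problem is EXPTIME-complete. It is already hard for the average stack height and $t=0$.*

### 5.2 Binary thresholds

We simulate an alternating machine that uses exponential space. Player $\mathcal P_1$ pushes successive configurations, and $\mathcal P_2$ may test the last two. A test spends weight according to the binary numbers that they encode. It is paid for by a credit earned at low height.

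The weight of a test grows with the height at which it is run. Each configuration therefore carries an extra number, chosen so that a correct test is just affordable at the current height and an incorrect one is not.

**Guards.** Let $B$ and $\Lambda$ be products of distinct primes, with the primes listed in unary. In a *guarded* game, rules may depend on whether $B$ divides $h$ and on whether $\Lambda$ divides $h$.

**Lemma 12.** *A guarded game can be turned in polynomial time into an ordinary one in which $\mathcal P_1$ wins for the same thresholds.*

*Proof.* Replace each step by three steps taken from the same stack.

1. For each modulus, $\mathcal P_1$ either asserts that all its prime factors divide $h$, or names one that does not.
2. $\mathcal P_2$ accepts, or challenges the assertion about one prime $p$.
3. If he accepted, the owner of the state applies a rule allowed by the assertions.

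A challenge pops the whole stack while counting modulo $p$. It leads to the good sink if the assertion was true, and to the bad sink otherwise.

So $\mathcal P_1$ loses if she lies, and a truthful assertion is never worth challenging. Without challenges, each height is repeated three times. This changes neither the upper nor the lower limit of the averages. ∎

**Parameters.** By [7], a 2EXPTIME-complete language is decided by an alternating Turing machine $\mathcal A$ in exponential space. Fix an input $x$, which we may assume to be long. For some $S=2^{\mathrm{poly}(|x|)}$, the machine uses at most $S$ cells, and every branch halts after between $1$ and $2^S$ steps. We may assume that non-halting configurations have two successors, that odd-numbered steps are existential, and that even-numbered steps are universal.

Let $B$ be the least product of an initial segment of the primes with $B\ge4S$. Let $\Lambda$ be the least such product with $\Lambda\ge B^{e+1}$, where the constant $e\geq1$ is fixed below. Only polynomially many primes are involved, $B$ divides $\Lambda$, and $2B<\Lambda\le2^{B/4}$.

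For $1\le s\le2^S+1$, define
$$m_s=\max\{m\in\mathbb N: s(2m+1)<2\cdot4^B\},\qquad y_s=m_s-(2^B-1).$$
Since $s\le2^{B/4}+1$, we have $m_s\ge2^B$ and $0\le y_s<4^B$. Moreover, $y_1=2^B(2^B-1)$.

**The simulated machine.** We use a deterministic one-tape machine $\mathcal T$ with cells $0,\dots,B-1$. It has a constant number of tracks and polynomially many states, in which $x$ and $B$ are hard-wired.

Four binary tracks form two registers $Y_0$ and $Y_1$. In each register, cell $i$ holds a *low* bit of value $2^i$ and a *high* bit of value $2^{B+i}$. The blank symbol has low bits $0$ and high bits $1$. Both registers therefore hold $y_1$ initially.

The machine runs in *phases* $s=1,2,\dots$ of $\Lambda/B$ steps each. At the first step of a phase it receives a bit as a *signal*, and at the other steps it receives an empty signal. During phase $s$ it does the following.

- It leaves $Y_{s\bmod2}$ unchanged, and writes $y_{s+1}$ into the other register.
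- It performs step $s$ of $\mathcal A$ on $x$, taking the successor selected by the signal.
- It then idles, in a state recording whether $\mathcal A$ has accepted, rejected or not yet halted.

Besides initialization and one step of $\mathcal A$, this only requires a counter for $s$ and arithmetic on numbers of $O(B)$ bits. So it fits in $B$ cells and in $B^e\le\Lambda/B$ steps, for a constant $e$ depending only on $\mathcal A$.

A *row* is a word of length $B$ over the alphabet $\Gamma$ of tape symbols, possibly marked with a state. Given the signal, the row that follows $r$ is written $\mathrm{next}(r)$. Its letter $i$ is determined by the letters $i-1$, $i$ and $i+1$ of $r$, where these exist. The construction ensures:

> (∗) If a step of phase $s$ of $\mathcal T$ starts from row $r$, then register $Y_{s\bmod2}$ holds $y_s$ in $r$.

**Spending weight.** The threshold is
$$t=2\Lambda+B-\tfrac{17}{30}.$$
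From now on, a step taken from height $h$ has weight $h-t$.

The procedure $\mathsf{Burn}$ is called at a height $H$ divisible by $\Lambda$. It traverses the complete $16$-ary tree of depth $B$ depth-first, using exactly one push and one pop per edge. The pushed symbol records the number of the child and whether its parent is the root. Leaves are recognized by the guard for $B$.

The procedure takes $M=2\sum_{i=1}^B16^i$ steps. The sum of their heights above $H$ is
$$\sum_{i=1}^B16^i(2i-1)=M\Bigl(B-\frac{17}{30}\Bigr)+\frac{32B}{15},$$
as one checks by induction on $B$. Hence a call at height $H$ has weight
$$M(H-2\Lambda)+\frac{32B}{15}. \tag{2}$$

A *sweep* from the current height up to $H$, with *branching interval* $I$, is another depth-first traversal. Its tree has its root at the current height and its leaves at height $H$. An inner node has two children if its height lies in $I$, and one child otherwise. The sweep calls $\mathsf{Burn}$ twice at each of its $2^{|I|}$ leaves, and ends with the stack restored.

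In every sweep below, $I$ starts at the current height and ends at one of the next two multiples of $B$, counting the current height except in step 1. The height $H$ is then found with the guard for $\Lambda$. So a constant number of stages, stored in the state and in the pushed symbols, suffices to implement it.

**The reduction.** The guarded game proceeds in *rounds*, each starting with an empty stack. Rows are pushed so that cell $0$ is on top.

1. *Credit.* Run a sweep from height $0$ to $\Lambda$, with $I=[0,2B)$. This makes $2\cdot4^B$ calls to $\mathsf{Burn}$ at height $\Lambda$.
2. *Initialization.* Push $2\Lambda$ blanks, and mark the top one with the initial state of $\mathcal T$. The top $B$ symbols form the initial row.
3. *Simulation.* At the start of phase $s$, the signal is chosen by $\mathcal P_1$ if $s$ is odd and by $\mathcal P_2$ if $s$ is even. Then $\mathcal P_1$ pushes $\Lambda/B$ arbitrary rows, one letter at a time. The tops of these rows have heights in $((s+1)\Lambda,(s+2)\Lambda]$. After each row, $\mathcal P_2$ may start a test.
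4. *End of a phase.* If no test was started and the last row records acceptance or rejection, go to the good or the bad sink, respectively. Otherwise start the next phase.

To start a test, $\mathcal P_2$ names a letter $\lambda\in\Gamma$. Let $r'$ be the top row, with its top at height $J$, and let $r$ be the row below it. Let $H=(s+2)\Lambda$, which is the least multiple of $\Lambda$ that is at least $J$.

The test is deterministic. It first climbs to $H$, calls $\mathsf{Burn}$ once, and comes back. It then pops $r'$ and $r$ letter by letter, running the following sweeps up to $H$.

| Top of the stack | Condition | Branching interval | Leaves |
|---|---|---|---|
| cell $i$ of $r'$ | $r'_i=\lambda$ | $[J-i,\,J)$ | $2^i$ |
| cell $i$ of $r$ | $\mathrm{next}(r)_i\ne\lambda$ | $[J-B-i,\,J-B)$ | $2^i$ |
| cell $i$ of $r$ | low bit of $Y_{s\bmod2}$ is $1$ | $[J-B-i,\,J-B)$ | $2^i$ |
| cell $i$ of $r$ | high bit of $Y_{s\bmod2}$ is $1$ | $[J-B-i,\,J)$ | $2^{B+i}$ |

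To evaluate $\mathrm{next}(r)_i$, the game remembers $r_{i-1}$, and looks at $r_{i+1}$ by popping $r_i$ and pushing it back. The guard for $B$ detects the ends of rows. Finally, the test empties the stack and a new round begins.

The control state stores $s\bmod2$, the current signal, a constant number of letters, and the stage of each active procedure. The game thus has polynomial size, and $t$ has polynomially many bits.

**Correctness.** The following lemma shows that a test detects exactly the wrong rows.

**Lemma 13.** *Consider a round that ends with a test, in which all rows up to $r$ follow the run of $\mathcal T$ on the chosen signals. If $r'=\mathrm{next}(r)$, the round has weight at most $-1$ for every $\lambda$. Otherwise it has weight at least $1$ for some $\lambda$.*

*Proof.* For a row $u$, put $\chi_\lambda(u)=\sum_{i:\,u_i=\lambda}2^i$. By (∗), the total number of leaves in the sweeps of the test is
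$$m=\chi_\lambda(r')+\bigl(2^B-1-\chi_\lambda(\mathrm{next}(r))\bigr)+y_s=m_s+\chi_\lambda(r')-\chi_\lambda(\mathrm{next}(r)).$$
If $r'=\mathrm{next}(r)$, then $m=m_s$ for every $\lambda$. Otherwise, the families $(\chi_\lambda(r'))_\lambda$ and $(\chi_\lambda(\mathrm{next}(r)))_\lambda$ differ, and both sum to $2^B-1$. Hence $m>m_s$ for some $\lambda$.

The round makes $2\cdot4^B$ calls to $\mathsf{Burn}$ at height $\Lambda$, and $2m+1$ calls at height $(s+2)\Lambda$. By (2), its weight is
$$M\Lambda\,\bigl(s(2m+1)-2\cdot4^B\bigr)+\nu, \tag{3}$$
where $\nu$ collects the terms $32B/15$ and the steps outside $\mathsf{Burn}$.

We now bound $\nu$. Since $s\le2^S\le2^{B/4}$ and $\Lambda\le2^{B/4}$, all heights and $t$ are at most $2^B$. So each step has absolute weight at most $2^B$.

The sweeps have $O(4^B)$ leaves in total and depth at most $2\Lambda$. They thus take $O(\Lambda4^B)$ steps outside $\mathsf{Burn}$. The rest of the round takes $O(2^B)$ steps. Therefore $|\nu|=O(\Lambda8^B)$, with an absolute constant. As $M\ge16^B$, we get $|\nu|\le M\Lambda/2$ for long inputs.

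For $m=m_s$, the integer $s(2m+1)-2\cdot4^B$ is negative by definition. For $m>m_s$, it is non-negative. It cannot be zero, because $2m+1$ is odd and greater than $1$. The lemma follows from (3). ∎

**Theorem 14.** *The average stack cost problem is 2EXPTIME-complete. It is already hard for the average stack height without a parity objective.*

*Proof.* Membership is Thm. 8. For hardness, by Lem. 12, it suffices to show that $\mathcal P_1$ wins the guarded game if and only if $\mathcal A$ accepts $x$.

Suppose that $\mathcal A$ accepts. In each round, $\mathcal P_1$ writes correct rows and chooses her signals according to an accepting computation tree. Each round either reaches the good sink or, by Lem. 13, ends with negative weight. Completed rounds have bounded length, so the upper limit of the average height is at most $t$.

Suppose that $\mathcal A$ rejects. In each round, $\mathcal P_2$ chooses his signals so as to force rejection. He tests the first wrong row, with the letter given by Lem. 13. Each round either reaches the bad sink or ends with weight at least $1$. Completed rounds again have bounded length, so the lower limit of the average height exceeds $t$. ∎

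### 5.3 Stack requirements

The construction above builds very tall stacks. This cannot be avoided.

**Theorem 15.** *If $\mathcal P_1$ wins $\mathrm{Avg}(t)$ in a pushdown game with positive prices, she can do so with stack height at most doubly exponential in the size of the input. The bound is singly exponential for unary thresholds. There are winning instances of size polynomial in $n$ in which every winning strategy has an outcome reaching height $2^{2^n}$.*

*Proof.* In the proof of Thm. 3, use the direct plans provided by Lem. 7. The height is then at most $t+1+T$, which gives both upper bounds.

For the lower bound, apply the reduction to a machine $\mathcal A$ that, on inputs of length $n$, accepts on every branch after at least $2^{2^n}$ steps. Then $\mathcal P_1$ wins.

Let $\mathcal P_2$ challenge every false assertion about the height, and test the first wrong row of each round. If the height stays below $2^{2^n}$, no round completes its simulation. So either $\mathcal P_1$ is caught lying, or every round ends with a test of a wrong row and has weight at least $1$. In both cases she loses. ∎
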